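# Equations that Force Affineness and Relevance of Monoidal Monads

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monoidal monad $T$ on sets turns each algebra on $X$ into an algebra on $TX$, but equations may be lost on the way. Parlant, Rot, Silva and Westerbaan found families of equations that only affine, or only relevant, monads preserve. We determine all such equations and sets of equations, with no restriction on the monad. A set of equations forces relevance if and only if it is preserved by no member of an explicit list of test monads, and no member of the list can be omitted. Preservation is *equivalent* to relevance exactly when three counting conditions hold and the multiset monad over $\mathbb Z_2$ does not preserve the equations. We give the corresponding classifications for affineness and for $n$-relevance. Finally, we show that it is undecidable whether a single equation forces relevance, even when only one variable is repeated in it.

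## 1 Introduction

A standard way to combine two computational effects is to present one of them by operations and equations, and to lift this structure along the monad $T$ that models the other. If $T$ is monoidal, the operations always lift. The construction therefore succeeds precisely when the lifted operations still satisfy the equations.

For the powerset, this question goes back to Gautam [8]. In general, every monoidal monad preserves linear equations [14]. Affine monads also allow variables to be dropped, and relevant monads allow them to be duplicated [3].

Parlant, Rot, Silva and Westerbaan [18] asked when these conditions on $T$ are necessary. They proved that $T$ is affine if it preserves an equation in which some variable occurs once on one side and not at all on the other. They proved that $T$ is relevant if it preserves an equation from one of several families, including the *2-discerning* equations. They also found that the multiset monad $\mathbf M_{\mathbb Z_2}$, which is not relevant, preserves $x(yy)=yx$. This leaves open which equations force affineness or relevance, and what other exceptions exist.

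We answer both questions. Section 2 fixes notation and Section 3 introduces the test monads. Our results are as follows.

1. We determine the sets of equations whose preservation implies affineness, and those whose preservation is equivalent to it (Theorem 6).
2. Our main theorem states that for every non-relevant monoidal monad $T$, finitary or not, a single test monad preserves everything that $T$ preserves (Theorem 7). The list of test monads is irredundant (Proposition 19).
3. We deduce which sets of equations force $n$-relevance, and exactly which monads preserve each of them (Theorem 15). For equivalence with relevance, $\mathbf M_{\mathbb Z_2}$ is the only obstruction that cannot be seen by counting occurrences of variables (Corollary 16).
4. Our criteria for relevance refer to derivability. This cannot be avoided, because the problem is $\Pi^0_1$-complete for single equations (Theorem 20).

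Longer proofs are given in full in the appendix.

## 2 Preliminaries

**Monoidal functors.** A *monoidal functor* is a lax symmetric monoidal endofunctor $F$ of $(\mathbf{Set},\times,1)$. We write $f_*\xi$ for $Ff(\xi)$, and $\xi\otimes\zeta\in F(X\times Y)$ for the product of $\xi\in FX$ and $\zeta\in FY$. The image of the unit under $x\colon 1\to X$ is $\delta_x\in FX$.

The set $F1$ is a commutative monoid under $\otimes$, and it acts on every $FX$. The *mass* $|\xi|$ is the image of $\xi$ in $F1$. We have $|\xi\otimes\zeta|=|\xi||\zeta|$ and $(\pi_1)_*(\xi\otimes\zeta)=|\zeta|\xi$.

**Monoidal monads.** All monads in this paper are monoidal, that is, commutative, monads on $\mathbf{Set}$. Following Kock [13], we write $\int g\,d\xi=\mu(g_*\xi)$ for $\xi\in TX$ and $g\colon X\to TZ$. Commutativity is the Fubini law
$$\textstyle\iint g(x,y)\,d\zeta(y)\,d\xi(x)=\int g\,d(\xi\otimes\zeta)=\iint g(x,y)\,d\xi(x)\,d\zeta(y).$$
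An element $f\in Tn$ acts on each $TZ$ as the $n$-ary operation $f(z_1,\dots,z_n)=\int z_i\,df(i)$. By Fubini, these operations commute with each other and with the action of $T1$. Moreover $f(z,\dots,z)=|f|z$.

We use three standard examples:

- the writer monad $\mathbf W_MX=M\times X$ of a commutative monoid $M$;
- the monad $\mathbf M_R$ of finite formal linear combinations over a commutative semiring $R$;
- the monad $\mathscr P_f^+$ of non-empty finite subsets.

**Affineness and relevance.** A monoidal functor $F$ is *affine* if $F1$ is a singleton. Let $\Delta^n\colon X\to X^n$ be the diagonal, and $\Delta=\Delta^2$. An element $\xi$ is *deterministic* if $\xi\otimes\xi=\Delta_*\xi$, and a monad is *relevant* if all its elements are deterministic [10, 12]. For $n\ge2$, a monad is *$n$-relevant* if $\xi^{\otimes n}=\Delta^n_*\xi$ for all $\xi$ [18].

**Equations.** Let $E$ be a set of equations in a finitary signature. Write $\#_xt$ for the number of occurrences of $x$ in $t$. The *multiplicity pairs* of $E$ are the pairs $(\#_xs,\#_xt)$ with $s=t$ in $E$. Put
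$$d(E)=\gcd\{\,i-j : (i,j)\text{ a multiplicity pair of }E\,\},$$
which is $0$ if all these differences vanish. We say that $E$ is

- *drop* if some pair has exactly one zero entry;
- *dup-free* if no pair has an entry greater than $1$;
- *tight* if some pair $(i,j)$ has $i\ne j$ and $\min(i,j)\le1$.

If $E$ is not drop, then terms that are equal modulo $E$ contain the same variables. Two sets of equations are *equivalent* if they have the same models.

## 3 Preservation and Test Monads

**Lifting algebras.** A monoidal functor $F$ lifts an algebra $\mathcal A$ on $A$ to an algebra $\widehat F\mathcal A$ on $FA$, with operations $(\xi_1,\dots,\xi_k)\mapsto(\sigma_{\mathcal A})_*(\xi_1\otimes\dots\otimes\xi_k)$.

Let $x_1,\dots,x_k$ list the variable occurrences of a term $t$, with repetitions. Let $\tilde t\colon A^k\to A$ evaluate $t$ with a separate argument for each occurrence. By induction on $t$, as in [3], the value of $t$ in $\widehat F\mathcal A$ under an assignment $x\mapsto\xi_x$ is
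$$\tilde t_*(\xi_{x_1}\otimes\dots\otimes\xi_{x_k}).\tag{1}$$

**Definition 1.** A monoidal functor $F$ *preserves* $E$ if $\mathcal A\models E$ implies $\widehat F\mathcal A\models E$. We write $F\preceq G$ if $G$ preserves every set of equations that $F$ preserves.

The set $E$ *forces* a property if every monad that preserves $E$ has the property. It *characterises* the property if the converse holds too.

For a single equation this is the notion of preservation in [18]. Sets of equations are preserved jointly, which is what monad composition requires.

If $G$ is a monoidal subfunctor or a monoidal quotient of $F$, then $F\preceq G$, because $\widehat G\mathcal A$ is a subalgebra or a quotient of $\widehat F\mathcal A$. We also use two known results.

- Affine monads preserve dup-free equations [3].
- A monad preserves $f(x,\dots,x)=x$, where $f$ is an $n$-ary symbol, if and only if it is $n$-relevant [18].

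**Definition 2 (Test monads).** The *test monads* are the following, where $p$ ranges over the primes.

| Monad | Elements over $X$ | Affine | $n$-relevant |
|---|---|---|---|
| $\mathbf W_{\mathbb Z_p}$ | $\mathbb Z_p\times X$, for the cyclic group $\mathbb Z_p$ | no | iff $p$ divides $n-1$ |
| $\mathbf W_N$ | $N\times X$, where $N=\{1,a,a^2\}$ and $a^3=a^2$ | no | never |
| $\mathbf A_p$ | elements of $\mathbf M_{\mathbb Z_p}X$ of mass $1$ | yes | never |
| $\mathbf C_p$ | $x+\varepsilon v$, with $x\in X$ and $v\in\mathbf M_{\mathbb Z_p}X$ of mass $0$ | yes | never |

Here $\mathbf A_p$ is a submonad of $\mathbf M_{\mathbb Z_p}$, and $\mathbf C_p$ is a submonad of $\mathbf M_R$ for $R=\mathbb Z_p[\varepsilon]/(\varepsilon^2)$. They are never $n$-relevant, since the tensor powers of $x-y+z$ and of $x+\varepsilon(y-x)$ have off-diagonal terms.

**Lemma 3.**

1. $\mathbf W_M$ preserves $E$ iff $m^i=m^j$ for all $m\in M$ and all multiplicity pairs $(i,j)$.
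2. If $T$ preserves $E$, then so does $\mathbf W_{T1}$.
3. If $T$ preserves a tight set $E$ and $d=d(E)$, then $d\geq 1$ and $m^{d+1}=m$ for all $m\in T1$. If $E$ is drop, then $m^d=1$.

*Proof.* Regard $M$ as an algebra in which each operation multiplies its arguments. Then $\widehat{\mathbf W}_M\mathcal A=M\times\mathcal A$, which gives item 1. The lifting of the one-point algebra along $T$ is $T1$ with this structure, which gives item 2.

If $E$ is tight, then $m^k=m$ for some $k\ge2$, so the positive powers of $m$ form a cyclic group. Its order divides every $i-j$, and hence divides $d$. If $E$ is drop, then $m$ is also invertible. ∎

In particular, $\mathbf W_{\mathbb Z_n}$ preserves $E$ iff $n\mid d(E)$, and $\mathbf W_N$ preserves $E$ iff $E$ is not tight. The relevant monad $\mathbf W_{\{0,1\}}$, for the multiplicative monoid $\{0,1\}$, preserves $E$ iff $E$ is not drop.

**Syntactic tests.** Preservation by the other test monads can be read off from formal sums of terms, in which terms that are equal modulo $E$ are identified.

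For an occurrence $o$ of $x$ in $t$, the *context* $t_o$ is obtained by replacing that occurrence with a fixed fresh variable $z$. A term $c$ is *constant* if $E\vdash c=c[z'/z]$ for a further fresh variable $z'$. Let $\partial_xt$ be the sum of the non-constant contexts $t_o$, over all occurrences $o$ of $x$.

Let $\mathrm{Exp}_n(t)$ be the sum of all terms obtained from $t$ by replacing each occurrence of each variable $x$, independently, with one of $n$ copies $x_1,\dots,x_n$.

**Proposition 4.** In the following conditions $s=t$ ranges over $E$, and $m\ge1$ is any upper bound for the multiplicities in that equation.

1. $\mathbf C_p$ preserves $E$ iff $\partial_xs\equiv\partial_xt\pmod p$ for all $x$.
2. $\mathbf A_p$ preserves $E$ iff $\mathrm{Exp}_{mp+1}(s)\equiv\mathrm{Exp}_{mp+1}(t)\pmod p$.
3. If $E$ is not drop, then $\mathbf A_p$ preserves $E$ iff $\mathbf M_{\mathbb Z_p}$ does, iff $\mathrm{Exp}_m(s)\equiv\mathrm{Exp}_m(t)\pmod p$.

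## 4 Equations that Force Affineness

Affineness is the easier property, since it only concerns $T1$. We need two ways to recognise that the duplications in $E$ can be removed. The first is classical for complex algebras [1, 9]. The second will be used in Section 5.

**Lemma 5.** Each of the following conditions implies that $E$ is equivalent to a dup-free set.

1. $\mathscr P_f^+$ preserves $E$.
2. Whenever $E\vdash s=t$ and $x$ is a variable, the same contexts have non-zero coefficients in $\partial_xs$ and in $\partial_xt$.

**Theorem 6.** A set $E$ forces affineness iff it is drop and $d(E)=1$. It characterises affineness iff it is drop and equivalent to a dup-free set.

*Proof.* If $E$ is drop and $d(E)=1$, apply Lemma 3(3). Otherwise $\mathbf W_{\{0,1\}}$ or some $\mathbf W_{\mathbb Z_p}$ preserves $E$, and these monads are not affine.

If $E$ characterises affineness, then it is drop, and Lemma 5(1) applies because $\mathscr P_f^+$ is affine. Conversely, a dup-free set equivalent to a drop set is itself drop, so it has $d=1$. It therefore forces affineness, and all affine monads preserve it. ∎

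For instance, $xx=(yy)y$ forces affineness, although the theorem of [18] does not apply to it. On the other hand, $\mathbf W_{\mathbb Z_2}$ preserves $xx=yy$. So that theorem does not extend to all drop equations, as the abstract of [18] might suggest.

## 5 Equations that Force Relevance

Our main result reduces questions about all monads to questions about test monads.

**Theorem 7.** For every monoidal monad $T$ on $\mathbf{Set}$, exactly one of the following holds.

1. $T$ is $n$-relevant for some $n\ge2$.
2. $T\preceq S$, where $S$ is $\mathbf W_N$, or $\mathbf A_p$ or $\mathbf C_p$ for some prime $p$.

Moreover, $T$ fails to be relevant if and only if $T\preceq S$ for some test monad $S$.

We first treat affine monads and then reduce the general case to them.

**The affine case.** Think of $\xi\in TX$ as a source of independent samples. It is deterministic when two samples always agree. We weaken this by asking that, among $n$ pairs of samples, at least one pair agrees.

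**Definition 8.** Let $F$ be an affine monoidal functor and $\rho\in FY$. A set $B\subseteq Y$ is *null* for $\rho$ if $f_*\rho=g_*\rho$ whenever $f,g\colon Y\to Z$ agree outside $B$.

Let $D=\{(x,x')\in X^2:x\neq x'\}$. An element $\xi\in FX$ is *$n$-deterministic* if $D^n$ is null for $(\xi\otimes\xi)^{\otimes n}$.

The $1$-deterministic elements are the deterministic ones. The proof for affine monads has three steps.

**Lemma 9.** Let $T$ be an affine monad that is not relevant. Then $T\preceq\mathbf A_p$ for some prime $p$, or $T$ has an element that is $n$-deterministic for some $n\geq 2$ but not deterministic.

**Lemma 10.** If an affine monad $T$ has such an element, then some monoidal quotient functor of $T$ has an element that is $2$-deterministic but not deterministic.

**Lemma 11.** If an affine monoidal functor $F$ has an element that is $2$-deterministic but not deterministic, then $F\preceq\mathbf C_p$ for some prime $p$.

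The quotient in Lemma 10 need not be a monad, which is why Definition 1 covers functors. Together, the three lemmas give the following.

**Theorem 12.** If $T$ is an affine monad that is not relevant, then $T\preceq\mathbf A_p$ or $T\preceq\mathbf C_p$ for some prime $p$.

**From affine monads to all monads.** For an idempotent $e\in T1$, put
$$T_eX=\{\xi\in TX : |\xi|=e,\ e\xi=\xi\}.$$
These sets are closed under integration, and $x\mapsto e\delta_x$ is a unit for it. So $T_e$ is an affine monad with the same push-forwards and the same $\otimes$ as $T$. By (1), the value of a term in $\widehat{T_e}\mathcal A$ is $e$ times its value in $\widehat T\mathcal A$. Hence $T\preceq T_e$.

**Proposition 13.** If every $T_e$ is relevant and $T$ preserves a tight set $E$, then $T$ is $(d(E)+1)$-relevant.

**Lemma 14.** Let $T$ be $(d+1)$-relevant with $d\ge1$, let $\xi\in TX$, and put $a=|\xi|$. Then $a^d\xi=\xi$, and $\xi^{\otimes k}=a^{k-1}\Delta^k_*\xi$ for all $k\ge1$. If $a$ is invertible, the last formula also holds for $k=0$.

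*Proof.* Project $\xi^{\otimes(d+1)}=\Delta^{d+1}_*\xi$ to one coordinate and to two coordinates. This gives $a^d\xi=\xi$ and $a^{d-1}\xi\otimes\xi=\Delta_*\xi$. Hence $\xi\otimes\xi=a\Delta_*\xi$, and the formula follows by induction. For $k=0$ it reads $1=a^{-1}a$. ∎

*Proof of Theorem 7.* Suppose that alternative 2 fails. Then every $T_e$ is relevant, by Theorem 12. Since $T\not\preceq\mathbf W_N$, the monad $T$ preserves some tight set. Proposition 13 now gives alternative 1.

If $T$ is $n$-relevant and $T\preceq S$, then $S$ preserves $f(x,\dots,x)=x$, so it is $n$-relevant too. Hence the alternatives exclude each other, and a relevant monad is below no test monad.

It remains to treat a monad $T$ that is $n$-relevant but not relevant. If all elements of $T1$ were idempotent, Lemma 14 would make $T$ relevant. So the positive powers of some $m\in T1$ form a non-trivial cyclic group. Let $p$ be a prime dividing its order. By Lemma 3, $p$ divides $d(E)$ for every $E$ that $T$ preserves. Thus $T\preceq\mathbf W_{\mathbb Z_p}$. ∎

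**Classifying the equations.** Call $E$ *rigid* if it is preserved by none of the monads $\mathbf W_N$, $\mathbf A_p$ and $\mathbf C_p$. In syntactic terms, $E$ is tight and fails tests 1 and 2 of Proposition 4 for every prime $p$.

**Theorem 15.** Let $d=d(E)$ and $n\ge2$.

1. If $E$ is rigid, then a monad $T$ preserves $E$ iff $T$ is $(d+1)$-relevant and, in case $E$ is drop, $T1$ is a group.
2. $E$ forces $n$-relevance iff $E$ is rigid and $d\mid n-1$.
3. $E$ characterises $n$-relevance iff it is tight, it is not drop, $d=n-1$, and it is preserved by no $\mathbf M_{\mathbb Z_p}$ with $p$ prime and $p-1\mid n-1$.

*Proof.* (1) If $T$ preserves $E$, then so does each $T_e$, which is therefore relevant by Theorem 12. Now apply Proposition 13 and Lemma 3(3).

Conversely, consider an equation of $E$, and let $x$ range over its variables. By formula (1) and Lemma 14, a side $t$ of the equation has the value
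$$\textstyle\prod_x|\xi_x|^{\#_xt-1}\cdot(t_{\mathcal A})_*\bigl(\bigotimes_x\xi_x\bigr),$$
where $t_{\mathcal A}$ is its term function. The two sides have the same term function and their exponents agree modulo $d$. Since $|\xi_x|^d\xi_x=\xi_x$, they have the same value.

(2) Sufficiency follows from item 1 and Lemma 14. Conversely, $E$ must be rigid, because $\mathbf W_N$, $\mathbf A_p$ and $\mathbf C_p$ are not $n$-relevant. Moreover $\mathbf W_{\mathbb Z_d}$ preserves $E$, and it is $n$-relevant only if $d\mid n-1$.

(3) Necessity follows from item 2, the inclusion $\mathbf A_p\subseteq\mathbf M_{\mathbb Z_p}$, and the $n$-relevance of $\mathbf W_{\{0,1\}}$ and $\mathbf W_{\mathbb Z_{n-1}}$. For sufficiency, by item 1 it is enough to show that $E$ is rigid.

There is an equation $s=t$ of $E$, up to exchanging sides, with $\#_xs=1$ and $\#_xt\ge2$. The only context in $\partial_xs$ does not contain $x$, whereas every context in $\partial_xt$ does. So no $\mathbf C_p$ preserves $E$.

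If $\mathbf A_p$ preserved $E$, then so would $\mathbf M_{\mathbb Z_p}$, by Proposition 4(3). Applying Lemma 3 to a primitive root modulo $p$ gives $p-1\mid d$, contrary to the hypothesis. ∎

For $n=2$, the only prime left in item 3 is $2$.

**Corollary 16.** The monads that preserve $E$ are exactly the relevant ones if and only if all of the following hold.

1. The two sides of each equation contain the same variables.
2. In some equation, some variable occurs once on one side and more than once on the other.
3. $d(E)=1$.
4. $\mathbf M_{\mathbb Z_2}$ does not preserve $E$; that is, $\mathrm{Exp}_m(s)\not\equiv\mathrm{Exp}_m(t)\pmod 2$ for some equation $s=t$ of $E$, with $m$ as in Proposition 4.

**Example 17.** The group axioms are drop and have $d=2$. The equation $xx^{-1}=1$ shows that they are rigid: $zx^{-1}$ has coefficient $1$ in $\partial_x(xx^{-1})$, and $x_1x_2^{-1}$ has coefficient $1$ in $\mathrm{Exp}_n(xx^{-1})$ for $n\geq 2$. So a monad $T$ lifts groups to groups iff it is $3$-relevant and $T1$ is a group.

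**Discerning equations.** Suppose that $E$ is not drop and contains an equation $s=t$ with $\#_xs=1$ and $\#_xt=k\ge2$. Write $t(x_1,\dots,x_k)$ for $t$ with the occurrences of $x$ made distinct. Let $G$ be the group of permutations of $x_1,\dots,x_k$ that fix this term modulo $E$.

Call a single equation $s=t$ *simple* if $k=2$ and every other variable occurs once on each side. The 2-discerning equations of [18] are the simple equations with trivial $G$.

**Corollary 18.** If no prime $p$ with $p-1\mid d(E)$ divides $|G|$, then $E$ characterises $(d(E)+1)$-relevance. A simple equation that is not 2-discerning is preserved by $\mathbf M_{\mathbb Z_2}$. So a simple equation forces relevance iff it is 2-discerning.

*Proof.* Substitute $x_1+\dots+x_k$ for $x$. The coefficient of $t(x_1,\dots,x_k)$ is $0$ on the left and $|G|$ on the right. So $\mathbf M_{\mathbb Z_p}$ can preserve $E$ only if $p$ divides $|G|$, and Theorem 15(3) applies.

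If the equation is simple and $|G|=2$, the terms of $\mathrm{Exp}_2(t)$ that use both copies of $x$ cancel in pairs modulo $2$. The remaining terms sum to $\mathrm{Exp}_2(s)$. ∎

**Optimality.** The list of test monads in Theorem 7 cannot be shortened.

**Proposition 19.** For each test monad there is a finite set of equations that is preserved by it and by no other test monad.

**Decidability.** The fourth condition of Corollary 16 depends on derivability from $E$. It cannot be replaced by a decidable condition.

**Theorem 20.** The problem whether a finite set of equations forces relevance is $\Pi^0_1$-complete, and so is the problem whether it characterises relevance. Both remain complete for a single simple equation. In particular, it is undecidable whether an equation is 2-discerning, and whether $\mathbf M_{\mathbb Z_2}$ preserves it.

## 6 Related work

The closest work is that of Parlant, Rot, Silva and Westerbaan [18]; see also Parlant's thesis [17]. The questions studied here, the notions of $n$-relevance and of a 2-discerning equation, and the example $\mathbf M_{\mathbb Z_2}$ are theirs. Their undecidability argument varies the monad. It uses $M\times X$ for arbitrary finitely presented monoids $M$, and this monad is monoidal only when $M$ is commutative. Theorem 20 gives undecidability for a fixed monoidal monad.

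Sufficient conditions for preservation are due to Manes and Mulry [14] and to Dahlqvist, Parlant and Silva [3]. Fujii, Tsai, Montacute and Hasuo [7] recently unified such conditions using verbal categories. Our results concern the converse direction, which for powerset constructions was settled in [1, 8, 9].

The monads $\mathbf A_p$ and $\mathbf C_p$ correspond to affine spaces over prime fields and to Płonka's $p$-cyclic groupoids. Both occur in the classification of commutative minimal clones by Kearnes and Szendrei [11], which suggested them as tests. We do not use that classification: it concerns finitary clones that are minimal among the non-trivial ones, while we must handle all non-relevant monads. Lemma 22 combines the Eckmann–Hilton argument with the idea, familiar from the theory of modes [19], of representing commuting operations over a semiring.

Our language of determinism and null sets is borrowed from categorical probability [5]. Monads for which $T1$ is a group are called weakly affine in [6]. The identity $|\xi|^d\xi=\xi$ in the proof of Proposition 13 is, for $d=1$, the domain preservation condition of [2].

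Undecidable properties of finite sets of equations were studied by McNulty [15]. The idea of packing a machine into one rewrite rule is due to Dauchet [4]. Our encoding is constrained to use just one duplication.

## 7 Conclusions and Future work

We have determined the sets of equations that force or characterise affineness, relevance and $n$-relevance, for arbitrary monoidal monads on $\mathbf{Set}$. For every rigid set we have also described all monads that preserve it. We have no such general description for non-rigid sets, such as the semilattice axioms. Our proofs use case distinctions on equality and the axiom of choice, so other base categories may need further test monads.

## A Details of Section 3

*Proof of Proposition 4.* (1) Under an assignment $x\mapsto a_x+\varepsilon v_x$, the value of $s$ in $\widehat{\mathbf C}_p\mathcal A$ is
$$\textstyle s(\vec a)+\varepsilon\sum_x\sum_o s_o(\vec a,-)_*v_x,$$
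where $o$ ranges over the occurrences of $x$. A constant context contributes $0$, since $v_x$ has mass $0$. So the condition is sufficient.

For necessity, take the free $E$-algebra, let each $a_y$ be the generator $y$, put $v_x=z-x$, and let the other $v_y$ be $0$. The coefficient of $\varepsilon$ is then $\sum_o(s_o-s)$. A non-constant context differs from $s$ modulo $E$, so its coefficient in this sum is its coefficient in $\partial_xs$. The same holds for $t$.

(2) The value of $s$ under $x\mapsto x_1+\dots+x_n$ is $\mathrm{Exp}_n(s)$, so the condition is necessary. Conversely, the condition makes $s=t$ hold in $\widehat{\mathbf A}_p\mathcal A$ whenever each argument is a sum of $mp+1$ elements of $A$. This covers all arguments supported on at most $m+1$ points.

Write arbitrary arguments as $\xi_x=a_{x,0}+\sum_jc_{x,j}(a_{x,j}-a_{x,0})$. Each coefficient of $s(\vec\xi)-t(\vec\xi)$ is a polynomial in the $c_{x,j}$. Each of its monomials involves, for every $x$, at most $m$ of the $c_{x,j}$. Reduce the polynomial using $c^p=c$. If a monomial survives, set all variables that do not occur in it to $0$. What remains is a non-zero reduced polynomial, so it takes a non-zero value on $\mathbb Z_p$. This gives a counterexample whose arguments are supported on at most $m+1$ points, a contradiction.

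(3) Adjoining an absorbing element $\infty$ to a model $\mathcal A$ of $E$ gives a model $\mathcal A^\infty$, because $E$ is not drop. Deleting the coefficient of $\infty$ is an isomorphism $\widehat{\mathbf A}_p\mathcal A^\infty\cong\widehat{\mathbf M}_{\mathbb Z_p}\mathcal A$. Together with $\mathbf A_p\subseteq\mathbf M_{\mathbb Z_p}$, this proves the first equivalence.

Every element of $\mathbf M_{\mathbb Z_p}A$ is a sum of elements of $A$. So preservation can be tested on assignments $x\mapsto x_1+\dots+x_{n_x}$ in free algebras. Equal terms contain the same variables. Hence the coefficient of a term does not depend on which unused copies are available, and it is $0$ if the term uses more than $m$ copies of some variable. It therefore suffices to take $n_x=m$ for all $x$. ∎

## B Details of Section 4

*Proof of Lemma 5.* In both cases we show that each equation $s=t$ of $E$ is a substitution instance of a dup-free consequence of $E$.

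(1) Replace all variable occurrences in $s$ and $t$ by pairwise distinct copies, obtaining terms $s'$ and $t'$. Evaluate $s=t$ on subsets of the free $E$-algebra, sending each variable to the set of its copies. This gives $E\vdash s'=t'[\alpha]$ and $E\vdash t'=s'[\beta]$, for substitutions $\alpha,\beta$ that send copies of a variable to copies of the same variable.

Call a variable *essential* in a term if the term depends on it modulo $E$. Let $\alpha_0$ agree with $\alpha$ on the essential variables of $t'$ and fix the others. Then $E\vdash s'=t'[\alpha_0]$. So every essential variable of $s'$ is the image under $\alpha$ of an essential variable of $t'$.

By symmetry, the two terms have equally many essential variables. Hence $\alpha$ restricts to a bijection between them. Thus $s'=t'[\alpha_0]$ is dup-free, and $s=t$ is an instance of it.

(2) We treat all consequences $s=t$ of $E$, by induction on the total number of repeated occurrences within the two sides. Suppose that $x$ occurs at least twice in $s$, say, and let $o$ be one of its occurrences.

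If $s_o$ is constant, then $E\vdash s_o=t$. Otherwise the hypothesis gives $E\vdash s_o=t_{o'}$ for some occurrence $o'$ of $x$ in $t$. In either case the new equation has fewer repeated occurrences, and substituting $x$ for $z$ gives back $s=t$. ∎

## C Details of Section 5

**Null sets.** The following facts hold for every affine monoidal functor.

- (N1) Subsets and finite unions of null sets are null.
- (N2) If $B$ is null for $\rho$ and $\sigma\in FU$, then $B\times U$ is null for $\rho\otimes\sigma$.
- (N3) If $h^{-1}B$ is null for $\rho$, then $B$ is null for $h_*\rho$.
- (N4) An element is deterministic iff it is $1$-deterministic.

For unions in (N1), change a function on one null set at a time. Fact (N3) is immediate, and it lets us permute tensor factors.

For (N2), let $\iota\colon Y\to Y+1$ be the inclusion, and let $r$ be the map that agrees with $\iota$ outside $B$ and sends $B$ to the new point. Then $\iota_*\rho=r_*\rho$. Given $f\colon Y\times U\to Z$, where we may assume $Z\ne\emptyset$, extend it by a fixed constant to $f^+\colon(Y+1)\times U\to Z$. Then $f_*(\rho\otimes\sigma)=(f^+\circ(r\times\mathrm{id}))_*(\rho\otimes\sigma)$, which involves no value of $f$ on $B\times U$.

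For (N4), the set $D$ is always null for $\Delta_*\xi$. Conversely, if $D$ is null for $\xi\otimes\xi$, compare the identity with $\Delta\circ\pi_1$.

**Two auxiliary lemmas.** Let $T$ be an affine monad and $\rho\in TY$. Let $c_B\colon Y\to Y+\{*\}$ be the map that fixes $B$ pointwise and sends everything else to $*$. Call $B$ *negligible* for $\rho$ if $(c_B)_*\rho=\delta_*$. In that case $\int g\,d\rho=w$ whenever $g$ has the constant value $w$ outside $B$, because $g$ factors through $c_B$.

**Lemma 21.** If $B$ is negligible for $\rho$, then $B\times B$ is null for $\rho\otimes\rho$.

*Proof.* Let $f\colon Y\times Y\to Z$ with $Z\ne\emptyset$, and fix $w\in TZ$ independently of $f$. Put $r(y)=f(y,-)_*\rho$, and define
$$a(y,y')=\begin{cases}\delta_{f(y,y')}&\text{if }y\in B,\\ r(y)&\text{if }y\notin B,\ y'\notin B,\\ w&\text{if }y\notin B,\ y'\in B.\end{cases}$$
Each row $a(y,-)$ has integral $r(y)$. So the double integral of $a$ is $f_*(\rho\otimes\rho)$.

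By Fubini we may integrate the columns first. For $y'\in B$, the column $a(-,y')$ is constantly $w$ outside $B$, so its integral is $w$. For $y'\notin B$, the column involves no value of $f$ on $B\times B$. ∎

Next let $P=T\{0,1\}$, and write $0,1$ for $\delta_0,\delta_1$. The product $ab=\wedge_*(a\otimes b)=a(0,b)$ makes $P$ a commutative monoid with unit $1$ and zero $0$. For $\zeta\in TY$ and $y\in Y$, let $\zeta_y\in P$ be the image of $\zeta$ under the indicator function of $y$. Then $(\xi\otimes\zeta)_{(x,y)}=\xi_x\zeta_y$, and $\{y\}$ is negligible for $\zeta$ if $\zeta_y=0$.

**Lemma 22.** Let $T$ be an affine monad, $X$ a finite set and $\xi\in TX$. If $\xi_i\xi_j$ is not nilpotent in $P$ for some $i\ne j$, then $T\preceq\mathbf A_p$ for some prime $p$.

*Proof. Step 1: a semiring.* Put $\theta=\xi_i\xi_j$, and let $K=P[\theta^{-1}]$ be the monoid of fractions. Since $\theta$ is not nilpotent, $0\ne1$ in $K$.

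By Fubini, multiplication by an element of $P$ commutes with every operation $f\in Tn$. So these operations extend to $K$, by using a common denominator. On $K$ they still commute with each other and with multiplications, and they are idempotent.

Let $w\in T\{1,2,3\}$ be the image of $\xi\otimes\xi$ under the map that sends $(i,j)$ to $1$, $(j,i)$ to $2$ and everything else to $3$. Then $w(a,0,0)=w(0,a,0)=\theta a$. Define
$$a+b=\theta^{-1}w(a,b,0).$$
This operation has unit $0$, multiplication distributes over it, and every $f\in Tn$ is additive. Additivity of $w$ gives $(a+b)+(c+c')=(a+c)+(b+c')$, so $+$ is associative and commutative. Thus $K$ is a commutative semiring. Additivity also gives
$$\textstyle f(a_1,\dots,a_n)=\sum_lf_la_l,\qquad\text{and in particular}\quad\sum_lf_l=1.\tag{2}$$

*Step 2: a finite quotient.* Let $K_0\subseteq K$ be the subsemiring generated by $\theta^{-1}$ and the $\xi_x$. We recall the standard proof that $K_0$ has a homomorphism onto a semiring $R$ that is a finite field or the Boolean semiring.

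If $K_0$ is a ring, take its quotient by a maximal ideal. This is a field that is finitely generated as a ring, and hence finite.

Otherwise, the additively invertible elements form a proper ideal that is closed under summands. Choose a maximal such ideal $J$. For $a\notin J$, the summands of elements of $J+K_0a$ form a larger ideal closed under summands, so they include $1$. If $a,b\notin J$, multiplying two such expressions shows that $1$ is a summand of an element of $J+K_0ab$. So $ab\notin J$. Hence the indicator of $K_0\setminus J$ is a homomorphism to the Boolean semiring.

*Step 3: a subquotient of $T$.* The elements $\zeta=h_*\xi^{\otimes n}$, with $n\ge0$ and $h\colon X^n\to Y$, form a monoidal subfunctor of $T$. By (2), we have $\zeta_y=\sum_{h(\vec x)=y}\xi_{x_1}\cdots\xi_{x_n}$ in $K$. So $\zeta\mapsto\sum_y\zeta_y\,y$, followed by $K_0\to R$, is a morphism of monoidal functors into $\mathbf M_R$. Let $H$ be its image. Then $T\preceq H$.

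All elements of $H$ have mass $1$. The image $\bar\xi$ of $\xi$ has $\bar\xi_i,\bar\xi_j\neq0$, since $\theta$ is invertible in $K_0$. Moreover $H$ is closed under substitution: $\sum_lf_lg_l$ is the image of $f\otimes g_1\otimes\dots\otimes g_n$ under $(l,y_1,\dots,y_n)\mapsto y_l$.

If $R$ is Boolean, then $H$ contains binary union, so $H=\mathscr P_f^+$. By Lemma 5(1), $H\preceq\mathbf A_2$.

Now let $R$ be a finite field of characteristic $p$. We show that $H$ contains $x-y+z$. Suppose first that it contains a binary operation $ax+by$ with $a,b\ne0$. Iterating it gives $a^{-1}x+(1-a^{-1})y$ and $b^{-1}z+(1-b^{-1})y$, because inverses in $R$ are positive powers. Combining these two with coefficients $a$ and $b$ gives $x-y+z$. If $H$ contains no such operation, then $\bar\xi_i=\bar\xi_j=1$, and merging all other points of $X$ turns $\bar\xi$ into $x-y+z$.

This operation generates $\mathbf A_p$. So $\mathbf A_p\subseteq H$, and $T\preceq\mathbf A_p$. ∎

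**The affine case.**

*Proof of Lemma 9.* Choose a non-deterministic $\xi\in TX$ with $X$ of least cardinality, and put $\rho=\xi\otimes\xi$.

Suppose that $X$ is finite. By Lemma 22, we may assume that for some $n\geq 1$ we have $(\rho_y)^n=0$ for all $y\in D$. Then the singleton $\{(y,\dots,y)\}$ is negligible for $\rho^{\otimes n}$. By Lemma 21, the corresponding singleton is null for $\rho^{\otimes2n}$. Every tuple in $D^{2n|D|}$ repeats some $y$ at least $2n$ times. So $\xi$ is $2n|D|$-deterministic, by (N1)–(N3).

Now suppose that $X$ is an infinite cardinal $\kappa$. Write $D^2=B\cup B'$, where
$$B=\{(y,y')\in D^2:\max y'\le\max y\}$$
and $B'$ is its mirror image. We claim that $B$ is negligible for $\rho\otimes\rho$.

Fix $y\in\kappa^2$. Let $\lambda=\max y+1$, and let $h\colon\kappa\to\lambda+1$ be the map $x\mapsto\min(x,\lambda)$. The function $c_B(y,-)$ factors as $c\circ(h\times h)$, where $c$ is constantly $*$ on the diagonal. Since $|\lambda+1|<\kappa$, the element $h_*\xi$ is deterministic. Hence
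$$c_B(y,-)_*\rho=c_*\Delta_*h_*\xi=\delta_*.$$
Integrating over $y$ proves the claim. By symmetry, $B'$ is negligible too.

Among any three points of $D^2$, two lie in $B$ or two lie in $B'$. By Lemma 21 and (N1)–(N3), $\xi$ is $6$-deterministic. ∎

*Proof of Lemma 10.* Let $\xi\in TX$ be the given element, $Y=X^2$ and $\rho=\xi\otimes\xi$. On each $TZ$, let $\sim$ be the equivalence relation generated by
$$h_*(\rho^{\otimes2}\otimes\sigma)\sim h'_*(\rho^{\otimes2}\otimes\sigma),$$
for all $\sigma\in TU$ and all $h,h'\colon Y^2\times U\to Z$ that agree outside $D^2\times U$. These relations are compatible with push-forwards and with $\otimes$. So $T/{\sim}$ is an affine monoidal functor, and $\xi$ is $2$-deterministic in it.

Suppose that $\xi$ is deterministic in $T/{\sim}$, that is, $\rho\sim\Delta_*\xi$. We show for all $n\geq 0$ that if $\xi$ is $(n+2)$-deterministic in $T$, then it is $(n+1)$-deterministic in $T$. By descending induction, $\xi$ is then deterministic in $T$, a contradiction.

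Let $f\colon Y^n\times Y\to Z$. For $\tau\in TY$, put $\Phi(\tau)=\int\varphi_\tau\,d\rho^{\otimes n}$, where
$$\varphi_\tau(\vec y)=\begin{cases}f(\vec y,-)_*\tau&\text{if }\vec y\in D^n,\\ f(\vec y,-)_*\rho&\text{otherwise.}\end{cases}$$
Then $\Phi(\rho)=f_*\rho^{\otimes(n+1)}$, while $\Phi(\Delta_*\xi)$ involves no value of $f$ on $D^{n+1}$. So it suffices to show that $\Phi$ respects $\sim$.

Let $\tau=h_*(\rho^{\otimes2}\otimes\sigma)$. By Fubini and affineness, $\Phi(\tau)$ is the image of $\rho^{\otimes n}\otimes\rho^{\otimes2}\otimes\sigma\otimes\rho$ under
$$(\vec y,v,u,y)\mapsto\begin{cases}f(\vec y,h(v,u))&\text{if }\vec y\in D^n,\\ f(\vec y,y)&\text{otherwise.}\end{cases}$$
Replacing $h$ by $h'$ changes this map only on $D^{n+2}\times U\times Y$, which is null. ∎

*Proof of Lemma 11.* Let $\xi\in FX$ be the given element. By (N1)–(N3), the tuples in $X^l$ that contain two disjoint pairs of unequal coordinates form a null set for $\xi^{\otimes l}$. If $l\ge4$, then in every other tuple all coordinates but at most one are equal.

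Let $\mathrm{maj}\colon X^3\to X$ pick the repeated value whenever there is one, and put $\beta=\mathrm{maj}_*\xi^{\otimes3}$. By (N3), for $k\geq 1$ the following holds outside a null set for $\beta^{\otimes k}\otimes\xi^{\otimes n}$:
$$b_1=\dots=b_k,\quad\text{and at most one of }x_1,\dots,x_n\text{ differs from }b_1.\tag{3}$$
In particular, $\beta$ is deterministic.

Let $\phi_n(b,x_1,\dots,x_n)$ be the first $x_i$ that differs from $b$, or $b$ if there is none. Put $\xi^{(n)}=(\phi_n)_*(\beta\otimes\xi^{\otimes n})$. Then $\xi^{(0)}=\beta$ and $\xi^{(1)}=\xi$, and these differ because $\xi$ is not deterministic. By (3),
$$\xi^{(n+1)}=(\phi_2)_*(\beta\otimes\xi^{(n)}\otimes\xi).$$
So the relation $n\approx n'$ defined by $\xi^{(n)}=\xi^{(n')}$ is a congruence on $(\mathbb N,+)$, and $0\not\approx1$.

*Claim.* Suppose that $F$ preserves $E$ and $E\vdash s=t$. If a non-constant context $c$ has coefficient $n$ in $\partial_xs$ and coefficient $n'$ in $\partial_xt$, then $n\approx n'$.

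Let $\mathcal A$ be the free $E$-algebra on $X$ together with the variables of $s=t$ other than $x$. We suppress those variables and write contexts as $c(x,z)$. For distinct $b,y\in X$, the element $c(b,y)$ is not represented by any term that omits $y$, because $c$ is not constant. Consequently, if $c(b,y)=c'(b,y')$ for a context $c'$ and some $y'\in X$, then $y'=y$ and $E\vdash c=c'$.

We may therefore define $g\colon X\times A\to X$ by $g(b,u)=y$ if $u=c(b,y)$ with $y\in X\setminus\{b\}$, and $g(b,u)=b$ if there is no such $y$.

Evaluate $s$ in $\widehat F\mathcal A$, sending $x$ to $\xi$ and every other variable $v$ to $\delta_v$. The value $\sigma$ is the image of $\xi^{\otimes l}$ under $(x_1,\dots,x_l)\mapsto s(x_1,\dots,x_l)$, where $l=\#_xs$. If at most one $x_o$ differs from $b$, then
$$g\bigl(b,s(x_1,\dots,x_l)\bigr)=\phi_n\bigl(b,(x_o)_{o\,:\,E\vdash s_o=c}\bigr).$$
By (3) and affineness, $g_*(\beta\otimes\sigma)=\xi^{(n)}$. The term $t$ has the same value $\sigma$, so this element also equals $\xi^{(n')}$. This proves the claim.

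If $0\approx n$ for some $n>0$, then $\mathbb N/{\approx}$ is a non-trivial finite cyclic group. So $\approx$ implies congruence modulo some prime $p$, and $F\preceq\mathbf C_p$ by Proposition 4(1).

Otherwise the class of $0$ is a singleton. By Lemma 5(2), every set that $F$ preserves is then equivalent to a dup-free set. So $F\preceq\mathbf C_2$. ∎

**The general case.**

*Proof of Proposition 13.* Put $d=d(E)$. By Lemma 3, $m^{d+1}=m$ for all $m\in T1$.

Let $\xi\in TX$, $a=|\xi|$ and $e=a^d$. The element $\zeta=a^{2d-1}\xi$ lies in $T_eX$, so it is deterministic, and $\zeta^{\otimes(d+1)}=\Delta^{d+1}_*\zeta$. Multiplying by $a$ gives $e\xi^{\otimes(d+1)}=e\Delta^{d+1}_*\xi$. It therefore suffices to prove
$$e\xi=\xi.\tag{4}$$
If $E$ is drop, then $e=1$. So assume that $E$ is not drop, and that it contains $s=t$ with $\#_xs=1$ and $\#_xt=k\ge2$.

*Step 1: if $u\in T2$ has idempotent mass $e$, then $u(1,e)=e$ in $T1$.*

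Put $c=u(1,e)$, $f=c^d$ and $c'=c^{2d-1}$, so that $c'c=f$. We have $ec=u(e,e)=e$, and hence $ef=ec'=e$. The ternary operation
$$r(x,y,z)=c'\,u(x,u(y,z))$$
has mass $f$ and satisfies $fr=r$. So it lies in $T_f3$ and is deterministic. Therefore
$$r(x,y,z)=r\bigl(r(x,x,x),r(x,y,z),r(x,y,z)\bigr)=c'\,u\bigl(fx,\,r(ex,ey,ez)\bigr).$$
It follows that $r(x,y,z)=r(x,ey,ez)$. Take $x=f$, $y=c'$ and $z=c'e$. The left side is $c'u(f,f)=e$, and the right side is $c'u(f,e)=c'fc=f$. Thus $f=e$, and $c=fc=ec=e$.

*Step 2: an identity from the equation.* Let $\xi$ and $e$ be as in (4). Evaluate $s=t$ over the free $E$-algebra on $X$ and the remaining variables, sending $x$ to $\xi$ and every other variable $v$ to $\delta_v$. As $E$ is not drop, the elements $s(x)$ for $x\in X$ are distinct, and $t(x_1,\dots,x_k)=s(x)$ holds iff all $x_i$ equal $x$.

Given $g\colon X\to TZ$ and $w\in TZ$, consider the function that sends $s(x)$ to $g(x)$ and everything else to $w$. Integrating it against the values of $s$ and $t$ gives
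$$\textstyle\int g\,d\xi=\int u_x(g(x),w)\,d\xi(x).\tag{5}$$
Here $u_x\in T2$ is the image of $\xi^{\otimes(k-1)}$ under the map that sends $(x,\dots,x)$ to the first point and everything else to the second. Its mass is $a^{k-1}=e$, because $d\mid k-1$.

*Step 3: proof of (4).* First let $X$ have two points. Then (5) reads
$$\xi(y,z)=\xi\bigl(u_1(y,w),u_2(z,w)\bigr)\qquad(y,z,w\in TZ).$$
Take $w=ey$. By Step 1, $u_1(y,ey)=u_1(1,e)y=ey$. So the right side depends on $y$ only through $ey$, which gives $\xi(y,z)=\xi(ey,z)$. By symmetry $\xi(y,z)=\xi(y,ez)$. Hence $\xi=e\xi$.

For general $X$, the two-point case shows that $u_x=eu_x$ for every $x$. Taking $g(x)=\delta_x$ and $w=\xi$ in (5) now gives $\xi=e\xi$. ∎

**Optimality.**

*Proof of Proposition 19.* For $\mathbf W_{\mathbb Z_p}$, take $f(x,\dots,x)=x$ with $p+1$ arguments. No other test monad is $(p+1)$-relevant.

For $\mathbf W_N$, take $x(xx)=xx$. This equation is not tight and has $d=1$. A product of two distinct variables contains no instance of either side, so it equals no other term. Hence the terms $zx$ and $x_1x_2$ show that tests 1 and 2 of Proposition 4 fail for every prime.

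For the remaining cases, let $E_0$ consist of
$$h(x,y)=x,\qquad f(x_1,\dots,x_p)=f(x_2,\dots,x_p,x_1).$$
All affine monads preserve $E_0$, and no test writer monad preserves a set containing it.

For $\mathbf A_p$, add $f(x,\dots,x)=x$. Rotation orbits of non-constant tuples have size $p$, so $\mathbf A_p$ preserves this set. In the free algebra, the value of $f$ on a non-constant tuple of generators is not a generator, and it determines the tuple up to rotation. To see this, interpret these values as the rotation classes themselves, and send all other non-constant tuples to one extra point. Thus $f(x_1,\dots,x_p)$ has coefficients $p$ and $0$ in the two expansions, which excludes $\mathbf A_q$ for $q\ne p$. The context $z$ has coefficients $0$ and $1$, which excludes every $\mathbf C_q$.

For $\mathbf C_p$, add instead $g(f(x,\dots,x),f(x,\dots,x))=0$, where $0$ is a constant. There is a model in which $f$ sends a tuple of generators to its rotation class, $g$ pairs two distinct rotation classes, and all other values of $f$ and $g$ are $0$. It shows that $\partial_x$ of the left side consists of two distinct non-constant contexts, each with coefficient $p$. So $\mathbf C_q$ preserves the set iff $q=p$. It also shows that $g(f(x_1,\dots,x_1),f(x_2,\dots,x_2))$ has coefficients $1$ and $0$ in the two expansions, which excludes every $\mathbf A_q$. ∎

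**Decidability.**

*Proof of Theorem 20.* A congruence in Proposition 4, if true, is witnessed by finitely many derivations. So Theorem 7, Lemma 3 and Corollary 16 place both problems in $\Pi^0_1$.

For hardness, we use that non-termination of a deterministic two-counter machine, started with empty counters, is $\Pi^0_1$-complete [16]. We construct a simple equation that is 2-discerning iff the machine runs forever. Corollary 18 then gives all the claims.

*The rules.* The signature has a constant $0$, a unary symbol $S$, a binary symbol $+$, a $5$-ary bracket, and a $4$-ary symbol for each state. Let $q_0$ be the initial state and $h$ the halting state. For a term $u$, let $u^\circ$ be the result of replacing all its variables by $0$.

Write each transition as a rule $u\to u'$ that carries two extra variables $x,y$ along. For the first counter, the rules have the forms
$$q(m,n,x,y)\to q'(Sm,n,x,y),\qquad q(Sm,n,x,y)\to q'(m,n,x,y),\qquad q(0,n,x,y)\to q'(0,n,x,y),$$
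and similarly for the second. Now consider the following rules.

- (a) $\langle u,v,w,a,b\rangle\to\langle u^\circ,u',v+w,a,b\rangle$, for each transition $u\to u'$.
- (b) $\langle v',v,w,a,b\rangle\to\langle v,v',w,a,b\rangle$.
- (c) $\langle h(m,n,x,y),v,w,a,b\rangle\to\langle h(m,n,a,b),v,w,x,y\rangle$.
- (d) $\langle v',v,w,a,b\rangle\to\langle v',v,w,b,a\rangle$.

Each variable occurs once on each side of its rule, and each right side is an instance of the corresponding left side. List these rules as $\ell_j\to r_j$ for $1\le j\le k$, renamed to have disjoint variables different from $x$. Put $\ell_0=x$ and $L=2^k$.

*The equation.* Encode a list with entries $u_1,\dots,u_n$ and tail $z$ as $u_1+(u_2+\dots+(u_n+z))$. For distinct $i,j\in\{0,\dots,k\}$, the differences $2^j-2^i$ are non-zero and pairwise distinct.

Let $\Lambda[u]$ be the list with tail $0$ and indices $1-L,\dots,L$ that has $u$ at index $0$, has $\ell_j^\circ$ at each index $2^j-2^i$ with $i\ne j$, and has $0$ elsewhere. Put
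$$I(x,y)=\langle q_0(0,0,x,y),0,0,0,0\rangle,\qquad r_0=\Lambda[I(x,x)].$$
Let $s$ and $t$ be the lists with positions $1,\dots,L$ that have $\ell_j$ and $r_j$, respectively, at position $2^j$ for $0\le j\le k$. The other positions and the tail hold distinct fresh variables, the same in both lists. The equation $s=t$ is simple, with duplicated variable $x$.

*If the machine runs forever,* interpret the signature in $\mathbb N$. The symbols $0,S,+$ have their usual meaning, and the bracket adds its first three arguments. Let $q(m,n,x,y)$ be $x$ if the machine runs forever from the configuration $(q,m,n)$, and $0$ otherwise.

Every transition holds as an equation, and all the terms $u^\circ$ and $\ell_j^\circ$ evaluate to $0$. Hence (a)–(d) hold, and $\Lambda[I(x,y)]=x$. So this algebra satisfies $s=t$, but $t$ is not symmetric in its two occurrences of $x$. The equation is therefore 2-discerning.

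*If the machine halts,* start from a list $\Lambda[u]$. For $1\le i\le k$, define *move $i$* as applying $s\to t$ to the sublist that begins at index $1-2^i$. This applies rule $i$ at the root of entry $0$, and applies rule $j$ at the root of entry $2^j-2^i$ for each $j\neq i$.

Each of the latter entries is changed by no other move, and it always remains an instance of $\ell_j$. So move $i$ is possible whenever entry $0$ matches $\ell_i$. Moreover, the entries other than entry $0$ depend only on how often each move has been made.

A move of type (a) followed by (b) simulates one transition. So entry $0$ can be taken from $I(x,y)$ to $\langle h(m,n,x,y),v,w,0,0\rangle$, where $m,n,v,w$ are closed terms. Applying (c) and then (d) gives
$$\langle h(m,n,0,0),v,w,y,x\rangle.$$
Starting from $I(y,x)$, the same simulation followed by (d) and then (c) gives the same entry. Both runs make each move equally often, so they end in the same list. Hence $s=t$ implies $\Lambda[I(x,y)]=\Lambda[I(y,x)]$, and the equation is not 2-discerning. ∎
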